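# Containment beyond guarded monotone SNP: disjunctive Datalog, existential rules and regular paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Containment is known to be 2NEXPTIME-complete for monadic disjunctive Datalog and for guarded monotone SNP. We prove the same bound for a much larger class of problems. The containing query may use frontier-guarded disjunctive existential rules with regular path atoms in their bodies. The contained query may be of the same kind, or an arbitrary disjunctive Datalog program, even one with inequalities and negated input atoms. The proof rests on a Ramsey theorem whose witnesses are locally tree-like even along monotone paths of unbounded length. We also show that containment is already 2NEXPTIME-hard for $\mathcal{ALC}$ with connected conjunctive queries that have an answer variable.

## 1. Introduction

### Known results

Feder and Vardi [12] proved that containment of MMSNP sentences is decidable. Bourhis and Lutz [9] proved that it is 2NEXPTIME-complete. They obtained the same result for monadic disjunctive Datalog (MDDLog). They also obtained it for unions of conjunctive queries (UCQs) mediated by $\mathcal{SHI}$ ontologies, provided that no role in the query has a transitive subrole. They left four cases open:

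1. guarded monotone SNP (GMSNP);
2. frontier-guarded disjunctive existential rules;
3. conjunctive queries (CQs) mediated by $\mathcal{ALC}$;
4. connected queries with an answer variable, mediated by $\mathcal{ALCI}$.

The strongest later result we know is due to Barsukov, Pinsker and Rydval [4], who settled case 1: containment for GMSNP is 2NEXPTIME-complete. UCQs mediated by guarded or guarded-negation ontologies translate into the complement of GMSNP [5]. As [4] points out, this translation does not give an optimal bound for them.

Without disjunction, one can decide containment of an arbitrary Datalog program in a UCQ [11], or in a union of conjunctive two-way regular path queries (UC2RPQ) [10]. Those proofs use tree-like counterexamples, which need not exist under disjunction. Containment between two arbitrary Datalog programs is undecidable [19].

### Definitions

Fix a finite relational signature $\tau$ and constants $\bar c=c_1,\dots,c_k$, with $k\ge0$. The constants stand for answer variables. An *instance* is a finite nonempty structure over $\tau$ and $\bar c$. A query accepts or rejects each instance. We write $Q\subseteq Q'$ if $Q'$ accepts every instance that $Q$ accepts.

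A *coSNP query* rejects exactly the instances that satisfy a given sentence $\exists R_1\dots R_l\,\forall\bar x\,\psi$. Here $\psi$ is a conjunction of arbitrary quantifier-free formulas. We require no monotonicity, guardedness or bound on arities, and equality is allowed.

A *path atom* $L(x,y)$ is given by a nondeterministic automaton with one initial and one final state. Each transition carries one of the following labels:

- $r$ or $r^-$: follow the binary relation $r$ forwards or backwards;
- $A?$: stay in place and test the unary relation $A$;
- $\varepsilon$: stay in place.

The atom holds if some accepted walk leads from $x$ to $y$. Equality is a special case.

A *path program* $\Pi$ is a finite set of rules
$$\beta\ \to\ \exists\bar y_1\gamma_1\ \vee\dots\vee\ \exists\bar y_l\gamma_l\qquad(l\ge0)$$
over an extension of $\tau$ by further relation symbols. The body $\beta$ is a conjunction of relational atoms and path atoms. Each $\gamma_i$ is a conjunction of relational atoms. The constants may occur anywhere. The *frontier* is the set of body variables that occur in the head. It must have at most one element or be contained in a relational atom of the body.

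The program *rejects* $I$ if some model of $\Pi$, finite or infinite, contains the elements and facts of $I$ and interprets $\bar c$ in the same way.

The *width* of an input is the maximum of the following quantities:

- the arities and the number $k$;
- the total number of automaton states;
- the length of a body or of a single head disjunct;
- the number of variables in a conjunct of an SNP sentence.

### New results

**Theorem 1.** *Let $Q$ range over coSNP queries and path programs, and $\Pi$ over path programs. Deciding $Q\subseteq\Pi$ is 2NEXPTIME-complete. On inputs of size $N$ and width $\kappa$, it can be done in nondeterministic time $2^{N^{\mathrm{poly}(\kappa)}}$.*

The lower bound is inherited from [9]; the upper bound is new. It goes beyond [4] on both sides of the containment. On the left, monotonicity and guardedness are dropped altogether. On the right, path programs are strictly more expressive than the complement of GMSNP. For example, the rule $r^+(x,x)\to\bot$ rejects exactly the acyclic digraphs, a class that GMSNP cannot define [6, Example 6].

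**Corollary 2.** *Containment is 2NEXPTIME-complete for UCQs, and for UC2RPQs, mediated by any of the following:*

- *(a) frontier-guarded disjunctive existential rules;*
- *(b) equality-free guarded or guarded-negation sentences;*
- *(c) $\mathcal{SHI}$ ontologies, with no restriction on the roles in the query.*

*Containment of an arbitrary disjunctive Datalog program in such a query, in an MDDLog program, or in a CQ is also 2NEXPTIME-complete.*

To our knowledge, even decidability was not known for (c), for the UC2RPQ cases of (a) and (b), or for the last sentence. Part (a) settles case 2 above with the optimal bound. The next theorem settles cases 3 and 4.

**Theorem 3.** *Containment of CQs mediated by $\mathcal{ALC}$ is 2NEXPTIME-complete. Hardness holds even if the two ontologies are identical and both CQs are connected and have one answer variable.*

### Method

We show that every containment has a uniform certificate. The certificate turns any reason for $\Pi$ to reject an instance into a reason for $Q$ to reject it, using only the types of short ordered tuples. Obtaining such uniformity from Ramsey theory is the method of canonical functions [8], which was applied to containment in [7, 4].

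The Ramsey theorem of Hubička and Nešetřil [14] used there controls configurations of bounded size. A path atom can be witnessed by a path of any length, so we need a stronger theorem, which Section 2 proves. Sections 3–5 prove the upper bound of Theorem 1, and Sections 6–7 prove the remaining statements.

## 2. A Ramsey theorem that controls long monotone paths

In this section, $B$ is a finite nonempty relational structure. Its relations include a linear order $\le$ and a partial order $\preceq$ contained in $\le$. A *partial automorphism* is an isomorphism between two, possibly empty, induced substructures.

A *$B$-system* is a finite set $S$ with a finite family of injections $e:B\to S$, called *copies*. The images of the copies must cover $S$, and every *overlap* $f^{-1}e$ of two copies must be a partial automorphism of $B$. Let $\preceq_S$ be the transitive closure of the pairs $(e(a),e(b))$, where $e$ is a copy and $a\preceq b$.

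A *tree system* is a system whose copies are indexed by the nodes of a tree, so that the nodes whose copy contains a given point form a connected set. Two disjoint tree systems can be *glued*. Choose a copy $f$ of one, a copy $f'$ of the other, and a partial automorphism $\delta$, and identify $f(b)$ with $f'(\delta b)$ for $b\in\operatorname{dom}\delta$. The result is a tree system, since the new overlaps are compositions of partial automorphisms.

An *unfolding* of copies $e_1,\dots,e_n$ of $S$ is a map $h$ from $\bigcup_i e_i(B)$ to a tree system $T$ such that every $he_i$ is a copy of $T$. It need not be injective. It is *monotone* if $x\preceq_S y$ implies $h(x)\preceq_T h(y)$ for all $x,y$ in its domain. The chain witnessing $x\preceq_S y$ may have any length and may use any copies of $S$.

Call $S$ *$n$-sparse* if every list of at most $n$ copies has an unfolding. Call it *strongly $n$-sparse* if the unfolding can always be chosen monotone.

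Fix $m,K\ge1$. A *colouring* of $S$ assigns one of $K$ colours to every tuple of length at most $m$. Call $S$ *Ramsey* if every colouring $\chi$ admits a copy $e$ such that $\chi(e\bar b)=\chi(e\bar b')$ whenever a partial automorphism maps $\bar b$ to $\bar b'$.

**Theorem 4.** *For all $B,m,K,n$ there is a strongly $n$-sparse Ramsey $B$-system.*

Without the word "strongly", this is a form of the sparsening theorem of [14]; see also [15]. We include a short proof of that version. A phenomenon related to strong sparseness, for vertex colourings of digraphs, appears in [13, Section 2].

We use one external result, the Nešetřil–Rödl and Abramson–Harrington theorem [16, 1]:

> For finite linearly ordered relational structures $A,B$, there is a finite linearly ordered structure $C$ with the following property. For every $K$-colouring of the embeddings $A\to C$, there is an embedding $e:B\to C$ such that all embeddings of $A$ into $e(B)$ have the same colour.

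Iterate this theorem once for each tuple of $B$ of length at most $m$, taking $A$ to be the substructure on its entries. The embeddings of $B$ into the final structure form a Ramsey $B$-system. This system carries a linear order that every copy preserves. We call such a system *ordered*.

### 2.1 The partite construction

We use a version of the construction in [17]. Let $C$ be a Ramsey $B$-system, called the *base*. A *picture* is a $B$-system $P$ with a map $\pi:P\to C$ such that $\pi e$ is a copy of $C$ for every copy $e$ of $P$. The existence of $\pi$ already implies the overlap condition, because $f^{-1}e$ is a restriction of $(\pi f)^{-1}(\pi e)$.

The initial picture $P_0$ consists of pairwise disjoint copies, one above each copy of $C$. It is a tree system, so it is strongly $n$-sparse for all $n$.

**One step.** Let $P$ be the current picture, and let $X$ be a nonempty subset of the image of a copy of $C$. Put $D=\pi^{-1}(X)$. A *lift* of $X$ is a subset of the image of a copy of $P$ that $\pi$ maps bijectively onto $X$. Let $\Gamma$ consist of the $\pi$-preserving partial injections of $D$ of the following two kinds:

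- **(I)** the map is the identity on its domain;
- **(L)** its domain lies in a lift, and its range lies in a lift.

The set $\Gamma$ is closed under restriction, inverse and composition.

Make $D$ into a structure as follows. Order it linearly so that the fibres of $\pi$ are intervals, and let $\preceq$ be equality. For each nonempty injective tuple $\bar u$, add the relation consisting of all images of $\bar u$ under $\Gamma$. Every map in $\Gamma$ preserves the order, because $\pi$ is injective on lifts. Hence the partial automorphisms of $D$ are exactly the maps in $\Gamma$.

Choose a Ramsey $D$-system $W$. Extend each copy $g:D\to W$ to an injection $\hat g$ on $P$, sending $P\setminus D$ to fresh points, different for different $g$. Let $P^+=\bigcup_g\hat g(P)$, with copies $\hat ge$ for all copies $e$ of $P$.

Setting $\pi\hat g=\pi$ is consistent, since the overlaps of $W$ preserve $\pi$. So $P^+$ is a picture. In $P^+$ we have $W=\pi^{-1}(X)$, and each point outside $W$ lies in exactly one set $\hat g(P)$.

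**The final picture is Ramsey.** Perform one step for each $X$. Given a colouring $\chi$ of $P^+$, the Ramsey property of $W$ yields a $g$ with the following property. Any two tuples of $P$ that lie in lifts of $X$ and have the same projection receive the same colour under $\chi\hat g$.

Go backwards through all steps and compose the chosen maps $\hat g$. This gives a map $\iota$ from $P_0$ to the final picture that preserves copies and $\pi$. Under $\chi\iota$, the colour of a tuple lying in a copy of $P_0$ depends only on its projection. This defines a colouring of $C$, with arbitrary colours on the remaining tuples. Take a copy given by the Ramsey property of $C$, lift it to $P_0$, and apply $\iota$. The resulting copy is as required.

**Gluing along a map of kind (L).** Let $\gamma\in\Gamma$ have domain in $e(B)$ and range in $e'(B)$, for copies $e,e'$ of $P$. Then $e'^{-1}\gamma e$ is a restriction of $(\pi e')^{-1}(\pi e)$, hence a partial automorphism of $B$. Suppose $h$ and $h'$ unfold lists that include $e$ and $e'$ respectively. We can then glue their targets so that $h(u)=h'(\gamma u)$ for all $u\in\operatorname{dom}\gamma$. We call this *gluing along $\gamma$*.

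### 2.2 Sparse systems

**Lemma 5.** *For all $B$ and $n$ there is an $n$-sparse Ramsey $B$-system.*

*Proof.* Every system is 2-sparse, since two copies form a tree system. For the induction step, let $n\ge2$ and use an $n$-sparse base $C$. It suffices to show that if $P$ is $(n+1)$-sparse, then so is $P^+$.

Take $n+1$ copies $\hat g_ie_i$ and group them by $g_i$. If there is only one group, unfold it in $P$.

Suppose every group has at most $n-1$ members. Fix a copy $c$ of $C$ whose image contains $X$. For the $j$-th group, let $h_j$ unfold its projection to $C$ together with $c$. Glue the targets by identifying the copies $h_jc$. A point shared by two groups projects into $X$, so the maps $h_j\pi$ agree on it. Together these maps form an unfolding.

Otherwise there are exactly two groups, of sizes $n$ and $1$, belonging to some $g$ and $g'$. Let $\gamma=g'^{-1}g$.

- If $\gamma$ is of kind (I), then $\hat g^{-1}$ and $\hat g'^{-1}$ agree on common points. Combine them into one map to $P$ and unfold there.
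- If $\gamma$ is of kind (L), choose copies $e,e'$ of $P$ containing its domain and its range. In $P$, unfold the first group together with $e$, and the second group together with $e'$. Then glue along $\gamma$. ∎

### 2.3 Proof of Theorem 4

Use an ordered base $C$.

**Claim.** *Let $\ell=n+(n|B|)^2(|B|+1)$. If $W$ is $\ell$-sparse and $P$ is strongly $(n+\ell)$-sparse, then $P^+$ is strongly $n$-sparse.*

The claim implies the theorem. The number of steps depends only on $C$, and $\ell$ does not depend on $P$. So we can fix the required values of $n$ backwards from the last step. The picture $P_0$ is strongly sparse for every value, and Lemma 5, applied to $D$, supplies each $W$.

To prove the claim, take copies $\hat g_1e_1,\dots,\hat g_ne_n$ of $P^+$. Let $Z$ be the union of their images.

*Step 1: only $\ell$ copies of $W$ matter.* For each pair of distinct $x,y\in Z$ with $x\preceq_{P^+}y$, fix a witnessing chain with no repeated point. Assign each step of the chain to a copy $\hat ge$ in which it takes place.

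The projection of the chain is strictly increasing in the linear order of $C$. So the chain visits $W=\pi^{-1}(X)$ at most $|X|\le|B|$ times. The map $g$ can change only at these visits, so the chain uses at most $|B|+1$ maps $g$. Let $G$ consist of $g_1,\dots,g_n$ and all the maps used by the chosen chains. Then $|G|\le\ell$.

*Step 2: construct the tree system.* Unfold $G$ into a tree $D$-system with copies $t_v$. For $g\in G$, let $v(g)$ be a node whose copy is the image of $g$. Keep only the smallest subtree containing these nodes. It has at most $\ell$ leaves.

For an edge $uv$, put $\gamma_{uv}=t_v^{-1}t_u\in\Gamma$. Call the edge a *link* if $\gamma_{uv}$ is not of kind (I). For each link, choose copies $e_{uv}$ and $e_{vu}$ of $P$ containing the domain and the range of $\gamma_{uv}$.

Deleting the links splits the tree into *clusters*. Write $[u]$ for the cluster of $u$, and $[g]$ for $[v(g)]$. A cluster is incident with at most $\ell$ links, since different links leaving it lead to different leaves.

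For each cluster $H$, list the copies $e_i$ with $[g_i]=H$, and the copies $e_{uv}$ for links with $u\in H$. This list has at most $n+\ell$ members, so it has a monotone unfolding $h_H$ as a list of copies of $P$. For every link $uv$, glue the targets of $h_{[u]}$ and $h_{[v]}$ along $\gamma_{uv}$. The clusters form a tree, so the result is a tree $B$-system $T$. Define
$$h(\hat g_ie_i(b))=h_{[g_i]}(e_i(b)).$$

*Step 3: $h$ is well defined and monotone.* Consider pairs $(H,p)$ of a cluster and a point of $P$, with two kinds of transitions:

- a *move* goes from $(H,p)$ to $(H,p')$, where $p\preceq_Pp'$;
- a *crossing* goes from $([u],p)$ to $([v],\gamma_{uv}p)$, where $uv$ is a link.

The value $h_H(p)$ is defined at both ends of a crossing, and the two values are equal in $T$.

Suppose $\hat g(p)=\hat g'(p')$ with $g,g'\in G$. Then crossings alone lead from $([g],p)$ to $([g'],p')$. This is trivial if $g=g'$. Otherwise $p,p'\in D$ and $t_{v(g)}(p)=t_{v(g')}(p')$. This point lies in every copy on the tree path between the two nodes. Following its preimages along that path, each link gives a crossing, and every other edge changes neither the cluster nor the point. In particular, $h$ is well defined, so it is an unfolding.

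It also follows that each chain from Step 1 gives a sequence of moves and crossings. The sequence starts at $([g_i],e_i(a))$ and ends at $([g_j],e_j(b))$, where $x=\hat g_ie_i(a)$ and $y=\hat g_je_j(b)$. Merge consecutive moves. Each end of a remaining move is an end of a crossing or of the whole sequence, so it lies in the domain of the relevant $h_H$. Since each $h_H$ is monotone, $h(x)\preceq_Th(y)$. ∎

## 3. Rules over a preorder

An *order theory* $\Sigma$ is a finite set of rules as in Section 1, but without constants, equality or path atoms. It has a distinguished binary symbol $\preceq$. In every rule, some body atom *other than a $\preceq$-atom* must contain the frontier. Keeping transitive relations out of guards follows [2].

In this section, structures may be infinite or empty, and $\preceq$ is always interpreted as a preorder. The structure $\bigsqcup_jM_j$ is the union of the possibly overlapping structures $M_j$, with $\preceq$ closed transitively.

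Let $s\ge2$ bound the arities and the number of variable occurrences in each body and each head disjunct. A *piece* over a set $X$ of parameters is one of the following:

- an atom with arguments in $X$;
- a formula $\exists\bar y\,\psi$, where $\psi$ is a conjunction of atoms over $X\cup\bar y$, every atom contains a variable of $\bar y$, and the variables of $\bar y$ have at most $s$ occurrences in total.

We identify pieces up to renaming of bound variables. A piece has at most $s^2$ parameters. Once the frontier of a rule is instantiated, its existentially quantified body is a conjunction of pieces, and so is each head disjunct.

Let $\mathrm{tp}_M(X)$ be the set of pieces over $X$ that are true in $M$. A set of pieces over $X$ is *realizable* if it equals $\mathrm{tp}_M(X)$ for some model $M$ of $\Sigma$. If $U$ contains the elements and facts of $M$, call $M$ *faithful* in $U$ when $\mathrm{tp}_U(M)=\mathrm{tp}_M(M)$.

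For the next two lemmas, let $U=\bigsqcup_jM_j$. Let $V\subseteq U$ contain every element that lies in two of the $M_j$, and put $V_j=V\cap M_j$. Let $\preceq_V$ be the transitive closure of the union of the preorders of the $M_j$, each restricted to $V_j$.

**Lemma 6.** *Every $\varphi\in\mathrm{tp}_U(V)$ follows logically, given that $\preceq$ is a preorder, from at most $2s$ premises. Each premise belongs to some $\mathrm{tp}_{M_j}(V_j)$, or is an atom $u\preceq v$ with $u\preceq_Vv$.*

*Proof.* Fix a match of $\varphi$. Replace the bound variables mapped into $V$ by their values. Each remaining variable is mapped into a unique $M_j$, which we call its *owner*.

For each atom $x\preceq y$, choose a witnessing chain whose steps lie in individual structures $M_j$. If the chain avoids $V$, the atom holds in one $M_j$. Otherwise let $u$ and $v$ be the first and last points of the chain in $V$. Then $u\preceq_Vv$. Replace the atom by $u\preceq v$. Add $x\preceq u$ if $x$ is still a variable, and $v\preceq y$ if $y$ is still a variable. This does not increase the number of variable occurrences.

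Now every atom that contains a variable holds in the common owner of its variables. Group these atoms by owner and quantify each group existentially. This gives at most $s$ pieces, each in some $\mathrm{tp}_{M_j}(V_j)$. At most $s$ variable-free atoms remain, and each is a premise of the required form. ∎

**Lemma 7.**

- *(a) If $\mathrm{tp}_U(V_j)=\mathrm{tp}_{M_j}(V_j)$, then $M_j$ is faithful in $U$.*
- *(b) Suppose the indices form a tree, each element occurs at a connected set of nodes, and adjacent structures have the same type over their intersection. Then every $M_j$ is faithful in $U$.*
- *(c) If every $M_j$ is a model of $\Sigma$ and is faithful in $U$, then $U$ is a model of $\Sigma$.*

*Proof.* We first show:

(†) If $X=M\cap M'$ and $\mathrm{tp}_{M'}(X)\subseteq\mathrm{tp}_M(X)$, then $M$ is faithful in $M\sqcup M'$.

Indeed, apply Lemma 6 to these two structures with $V=M$. All the premises hold in $M$.

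For (a), apply (†) to $M_j$ and the union of the other structures.

For (b), a match involves only finitely many structures, so we may assume that the tree is finite. Remove a leaf $j$, and let $U'$ be the union of the rest. The set $U'\cap M_j$ lies in the neighbour of $j$, which is faithful in $U'$ by induction. So $U'$ and $M_j$ have the same type over their intersection. By (†), both are faithful in $U$. The claim follows because faithfulness is transitive.

For (c), consider a match of a body in $U$. Its guard holds in some $M_j$, so the frontier is mapped into $M_j$. By faithfulness, the body has a match in $M_j$ with the same frontier. So the head holds in $M_j$, and hence in $U$. ∎

**Lemma 8.** *Let $w_0=(2s+1)s^2$. A set $t$ of pieces over a finite set $V$ is realizable if its restriction $t|Y$ is realizable for every $Y\subseteq V$ with $|Y|\le w_0$.*

*Proof.* Realize each $t|Y$ in a model $M_Y$ whose elements outside $Y$ are fresh. Let $U=\bigsqcup_YM_Y$. Clearly $t\subseteq\mathrm{tp}_U(V)$.

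The $\preceq$-atoms of $t$ are transitive, as one sees from sets of size at most three. Hence, for $\varphi\in\mathrm{tp}_U(V)$, all the premises given by Lemma 6 belong to $t$. Together with $\varphi$, they have at most $w_0$ parameters. So they hold in a single $M_Y$ that contains the parameters of $\varphi$, and therefore $\varphi\in t$.

Thus $\mathrm{tp}_U(V)=t$. By Lemma 7(a) and (c), $U$ is a model. ∎

**Lemma 9.** *Let $v\ge s^2+s$. Realizability over sets of size at most $v$ is decidable in time $2^{|\Sigma|^{\mathrm{poly}(v)}}$.*

*Proof.* We use type elimination, in the style of [18]. Given a set $t$ of pieces over $X$, form a structure $M(t)$ as follows. Start with $X$ and the atoms of $t$. Add fresh witnesses for every quantified piece of $t$, and close $\preceq$ reflexively and transitively. The structure $M(t)$ maps homomorphically, fixing $X$, into every structure in which $t$ holds.

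A *mosaic* is a pair $(X,t)$ with $|X|\le v$ such that:

1. $\mathrm{tp}_{M(t)}(X)=t$;
2. whenever the frontier of a rule is mapped into $X$ and the pieces of its body lie in $t$, so do the pieces of some head disjunct.

Let $\varphi\in t$ be a quantified piece with parameter set $Y$. A mosaic $(X',t')$ *witnesses* $\varphi$ if $Y\subseteq X'$, $t'|Y=t|Y$, and $t'$ contains the atoms of $\varphi$ under some assignment of its bound variables.

Start with all mosaics, up to isomorphism. Repeatedly delete any mosaic that has a quantified piece with no remaining witness. There are $|\Sigma|^{\mathrm{poly}(v)}$ pieces over $v$ parameters, so the procedure runs within the stated time. We claim that exactly the realizable pairs survive.

A realizable pair is a mosaic. Each of its quantified pieces has a realizable witness on at most $s^2+s$ elements. So realizable pairs are never deleted.

Conversely, grow a possibly infinite tree of surviving mosaics $(X_i,t_i)$ from a given survivor. Give each node one witness child for each of its quantified pieces, with fresh elements outside the parameter set $Y$.

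Let $U'=\bigsqcup_iM(t_i)$. By Lemma 7(b), $\mathrm{tp}_{U'}(X_i)=t_i$. Let $U$ be the union, in the sense of $\bigsqcup$, of the substructures of the $M(t_i)$ induced on the sets $X_i$. The children witness all quantified pieces, so
$$t_i\subseteq\mathrm{tp}_U(X_i)\subseteq\mathrm{tp}_{U'}(X_i)=t_i.$$
The guard of any body match in $U$ lies within some $X_i$. Condition 2 therefore shows that $U$ is a model. ∎

## 4. From path programs to order theories

Let $\Pi$ be a path program. We may assume that no symbol of $\tau$ occurs in a head: rename each $R\in\tau$ to $R'$ and add the rule $R(\bar x)\to R'(\bar x)$. A rejected instance $I$ then lies in a model whose $\tau$-facts are exactly those of $I$. By adding $x=x$, we may also assume that every body has a variable.

Let $\Omega$ consist of all automaton states and one further state $\circ$ without transitions. Equality atoms use $\circ$ as their initial and final state. Put $d=|\Omega|$.

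Replace each variable $x$ by a *block* of variables $\mathbf x=(x_p)_{p\in\Omega}$. Replace the constant $c_i$ by a block of variables $\mathbf z_i$, and put $\bar z=(\mathbf z_1,\dots,\mathbf z_k)$. Translate each rule as follows.

- An atom $R(x,y,\dots)$ becomes $\hat R(\bar z,\mathbf x,\mathbf y,\dots)$.
- A path atom $L(x,y)$ with initial state $p$ and final state $q$ becomes $x_p\preceq y_q$.
- For each body variable $x$, add an atom $\mathrm{Dom}(\bar z,\mathbf x)$ to the body. For each existential variable, add the corresponding atom to its head disjunct.

Add the rules $\mathrm{Dom}(\bar z,\mathbf x)\to\mathrm{Dom}(\bar z,\mathbf z_i)$ for $i\le k$. For each transition from $p$ to $q$, add the rule given by its label:

| Label | Rule |
|---|---|
| $r$ | $\hat r(\bar z,\mathbf x,\mathbf y)\to x_p\preceq y_q$ |
| $r^-$ | $\hat r(\bar z,\mathbf y,\mathbf x)\to x_p\preceq y_q$ |
| $A?$ | $\hat A(\bar z,\mathbf x)\to x_p\preceq x_q$ |
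| $\varepsilon$ | $\mathrm{Dom}(\bar z,\mathbf x)\to x_p\preceq x_q$ |

The result is an order theory $\Sigma$, since each translated frontier is covered by the translated guard or by a Dom-atom. Its size is polynomial in that of $\Pi$, and its parameter $s$ is polynomial in the width.

**Decoding.** Let $U\models\Sigma$ and $\bar u\in U^{dk}$. Suppose that $\mathrm{Dom}(\bar u,\mathbf a)$ holds for some block $\mathbf a$. Let $U[\bar u]$ be the structure whose elements are all such blocks. Its constants are the blocks of $\bar u$, and it interprets $R$ by $\hat R(\bar u,\cdot)$.

Then $U[\bar u]\models\Pi$. Indeed, by the transition rules, a true path atom implies its translated $\preceq$-atom. So a body match in $U[\bar u]$ gives a match of the translated body. The translated head then supplies the required witnesses.

**Encoding.** Let $M\models\Pi$. Define a structure $M^\circ$ on $M\times\Omega$, with $\preceq$ given by reachability in the product of $M$ with the automata. Put $\eta(a)=((a,p))_{p\in\Omega}$. The other facts of $M^\circ$ are $\mathrm{Dom}(\eta\bar c,\eta a)$ for $a\in M$, and $\hat R(\eta\bar c,\eta\bar a)$ for the facts $R(\bar a)$ of $M$.

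Let $M^\bullet$ be the quotient of $M^\circ$ that identifies mutually reachable points. We write $\eta$ also for the induced map to blocks of $M^\bullet$. In $M^\bullet$, the relation $\preceq$ is a partial order.

In both structures, $\eta$ is injective because of the state $\circ$. So an atom holds in $M$ exactly when its translation holds under $\eta$. The Dom-atoms force every match of a translated body to be of this form. The added rules hold by construction. Hence both $M^\circ$ and $M^\bullet$ are models of $\Sigma$.

### Local presentations

We now give a common description of the two kinds of left-hand query. A *local presentation* of a query $Q$ consists of:

- a number $w\ge1$;
- a finite set $\rho$ of new relation symbols, of arity at most $w$;
- an isomorphism-closed class of *allowed* structures over $\tau\cup\rho$ and $\bar c$.

It must satisfy the following condition. The query $Q$ rejects $I$ if and only if $I$ has a $\rho$-expansion $J$ such that $J[\bar a]$ is allowed for every $\bar a\in I^w$. Here $J[\bar a]$ is the substructure induced on $\bar a$ and the constants. We call such an expansion *good*.

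**Lemma 10.** *Every coSNP query or path program of size $N$ and width $\kappa$ has a local presentation with $w\le\mathrm{poly}(\kappa)$ and $|\rho|\le N^{\mathrm{poly}(\kappa)}$. One can compute $w$ and $\rho$, and test whether a structure with at most $w+k$ elements is allowed, in time $2^{N^{\mathrm{poly}(\kappa)}}$.*

*Proof.* For a coSNP query, let $\rho$ consist of the quantified relations, take $w=\max(1,\kappa)$, and allow the models of $\forall\bar x\,\psi$.

For a path program, take its order theory and let $w=w_0$. Introduce a symbol $R_{\varphi,\bar p}$ for every piece $\varphi$ whose parameters are exactly $x_1,\dots,x_j$, and every $\bar p\in\Omega^j$. An expansion $J$ determines a set of pieces over $J\times\Omega$:
$$t(J)=\{\varphi((a_1,p_1),\dots,(a_j,p_j)) : J\models R_{\varphi,\bar p}(\bar a)\}.$$
Allow $J$ if $t(J)$ is realizable and contains the following atoms: $\mathrm{Dom}(\eta\bar c,\eta a)$ for all $a\in J$, and $\hat R(\eta\bar c,\eta\bar a)$ for all $\tau$-facts $R(\bar a)$ of $J$. Lemma 9 gives the time bound.

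If $I$ lies in a model $M$ of the program, the pieces true in $M^\circ$ define a good expansion.

Conversely, let $J$ be a good expansion of $I$. The restriction of $t(J)$ to $J[\bar a]\times\Omega$ is $t(J[\bar a])$. By Lemma 8, $t(J)$ is realized in a model $U$. The map $\eta$ sends $I$ injectively into $U[\eta\bar c]$ and preserves facts and constants. So $I$ is rejected. ∎

## 5. Certificates for containment

Fix a local presentation of $Q$. Let $\Sigma$ be the order theory of the right-hand program $\Pi$, with parameters $d$ and $s$.

For $0\le j\le w$, a *$j$-configuration* consists of:

- a model $U$ of $\Sigma$;
- a tuple $\bar u\in U^{dk}$, and blocks $\mathbf a_1,\dots,\mathbf a_j$ satisfying $\mathrm{Dom}(\bar u,\mathbf a_i)$;
- a linear order $\le$ on the set $X$ of all their entries, such that $x\preceq y$ implies $x\le y$.

Its *ordered $j$-type* is the isomorphism type of $(X,\mathrm{tp}_U(X),\le,\bar u,\mathbf a_1,\dots,\mathbf a_j)$.

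A *certificate* $F$ assigns to each $j$-ary symbol $R\in\rho$ a set $F_R$ of ordered $j$-types.

Given $F$, each ordered $w$-type $\theta$ determines a structure $\theta^F$. Take a configuration of type $\theta$, and take the $\tau$-substructure of $U[\bar u]$ induced on $\mathbf a_1,\dots,\mathbf a_w$ and the constants. Declare $R(\mathbf b_1,\dots,\mathbf b_j)$ true if the ordered type of $(\bar u,\mathbf b_1,\dots,\mathbf b_j)$, with the inherited order, lies in $F_R$. Up to isomorphism, the result depends only on $\theta$ and $F$.

Call $F$ *valid* if $\theta^F$ is allowed for every ordered $w$-type $\theta$.

**Proposition 11.** *$Q\subseteq\Pi$ if and only if there is a valid certificate.*

*Proof.* Suppose that $F$ is valid and that $\Pi$ rejects $I$. Take a model $M\supseteq I$ of $\Pi$ whose $\tau$-facts are those of $I$. In $M^\bullet$, extend $\preceq$ to a linear order on the entries of the blocks $\eta(a)$, for $a\in I$.

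Expand $I$ to $J$ by making $R(\bar a)$ true when the ordered type of $(\eta\bar c,\eta\bar a)$ lies in $F_R$. For every $\bar a\in I^w$, the structure $J[\bar a]$ is isomorphic to some $\theta^F$. So $J$ is good, and $Q$ rejects $I$.

Conversely, suppose $Q\subseteq\Pi$. Every ordered type restricts to an ordered 0-type, and $\theta^F$ consults $F$ only on types with the same restriction as $\theta$. So we can define $F$ separately for each ordered 0-type $\theta_0$ that extends to an ordered $w$-type. Fix such a $\theta_0$.

*Step 1: realize all types in one model.* For each ordered $w$-type $\theta$ extending $\theta_0$, take a configuration of that type, with set of entries $X_\theta$. Arrange that these configurations share the tuple $\bar u$ and that their models are otherwise disjoint. By Lemma 7(b) and (c), the union $M$ of these models is a model, and each of them is faithful in $M$.

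The linear orders on the sets $X_\theta$ agree on their common part. So they extend to a linear order $\le$ on $B=\bigcup_\theta X_\theta$. Any $\preceq$-chain between two points of $B$ can be cut at the entries of $\bar u$ into comparisons within individual sets $X_\theta$. Hence $\preceq$ is contained in $\le$ on $B$, and in particular it is a partial order there.

Regard $B$ as a structure with the relation $\le$ and all relations of positive arity that pieces define in $M$. Its partial automorphisms are exactly the partial injections that preserve order and types. Apply Theorem 4 with
$$m=d(k+w),\qquad K=2^{|\rho|},\qquad n=4s+1,$$
and call the resulting system $S$.

*Step 2: build a model over $S$.* For each copy $e$ of $S$, let $M_e$ be obtained from $M$ by renaming $B$ according to $e$ and making all other elements fresh. Put $U_S=\bigsqcup_eM_e$. Define $U_T$ in the same way for a tree system $T$. By Lemma 7(b), each constituent of $U_T$ is faithful in $U_T$.

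Let $e$ be a copy of $S$, and let $\varphi\in\mathrm{tp}_{U_S}(e(B))$. Apply Lemma 6 with $V=S$, so that $\preceq_V$ is $\preceq_S$. Form a list of copies as follows:

- include $e$;
- for each premise from some $\mathrm{tp}_{M_f}(f(B))$, include $f$;
- for each remaining premise $u\preceq v$, include a copy containing $u$ and a copy containing $v$.

The list has at most $4s+1$ members. So it has a monotone unfolding $h$ into a tree system $T$.

After $h$ is applied to the parameters, every premise holds in $U_T$. For premises of the first kind, this is because $hf$ is a copy. For the second kind, it follows from monotonicity. Hence $h(\varphi)$ holds in $U_T$, and by faithfulness it holds in $M_{he}$. Renaming back, $\varphi$ holds in $M_e$.

By Lemma 7(a) and (c), every $M_e$ is faithful in $U_S$, and $U_S\models\Sigma$.

*Step 3: read off the certificate.* For each tuple $\bar v$ of the form $e(\bar u)$, let $I_{\bar v}$ be the $\tau$-substructure of $U_S[\bar v]$ induced on its elements in $S^d$. This is a finite nonempty instance contained in a model of $\Pi$. So $\Pi$ rejects it, and therefore $Q$ rejects it. Fix a good expansion $J_{\bar v}$.

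For $j\le w$ and $\mathbf b_1,\dots,\mathbf b_j\in I_{\bar v}$, colour the tuple $(\bar v,\mathbf b_1,\dots,\mathbf b_j)$ by the set of $j$-ary symbols $R\in\rho$ with $J_{\bar v}\models R(\mathbf b_1,\dots,\mathbf b_j)$. Colour all other tuples by $\emptyset$.

Since $S$ is Ramsey, there is a copy $e$ with the following property. For configurations $(\bar u,\mathbf b_1,\dots,\mathbf b_j)$ within $B$, the colour of the image under $e$ depends only on the ordered type. Put such a type into $F_R$ exactly when its colour contains $R$.

Every ordered $w$-type $\theta$ extending $\theta_0$ is realized in $B$ by some $(\bar u,\mathbf a_1,\dots,\mathbf a_w)$. By the choice of $F$ and the faithfulness of $M_e$,
$$\theta^F\cong J_{e(\bar u)}[e\mathbf a_1,\dots,e\mathbf a_w].$$
The right-hand structure is allowed. So $F$ is valid. ∎

**Proof of the upper bound in Theorem 1.** Use the local presentation from Lemma 10. A configuration has $\mathrm{poly}(\kappa)$ entries, and there are $N^{\mathrm{poly}(\kappa)}$ pieces over them. So there are at most $2^{N^{\mathrm{poly}(\kappa)}}$ ordered types, and by Lemma 9 they can be listed within a time bound of the same form. Guess $F$, and test for every ordered $w$-type $\theta$ whether $\theta^F$ is allowed. Proposition 11 shows that this algorithm is correct. The Ramsey system occurs only in the correctness proof, so its size does not affect the running time. ∎

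## 6. Proof of Corollary 2

We translate each language into path programs of at most exponential size and polynomial width. Theorem 1 then gives the 2NEXPTIME upper bounds.

**Queries.** For each disjunct $\exists\bar y\,\beta(\bar x,\bar y)$ of a UCQ or UC2RPQ, add the rule $\beta(\bar c,\bar y)\to\bot$ to the ontology. The resulting program accepts exactly when $\bar c$ is a certain answer over all models. Goal rules of Datalog programs are treated in the same way, using equalities with $\bar c$.

One often requires answers to occur in input facts. To impose this, add rules to the left-hand program that mark the elements of input facts with a new predicate Act. Then add $\mathrm{Act}(c_1),\dots,\mathrm{Act}(c_k)$ to all its other bodies. Other elements that occur in no fact do not affect acceptance, because elements of a model can be duplicated.

**Existential rules, MDDLog and GMSNP.** Frontier-guarded disjunctive existential rules are already path programs. In MDDLog and GMSNP, each disjunct $\psi_i(\bar x_i)$ of a rule $\beta\to\bigvee_i\psi_i$ has its own guard $\alpha_i$, which may be taken to be $x=x$ for a single variable. Using new symbols $N_i$, replace such a rule by
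$$\alpha_i\to N_i(\bar x_i)\vee\psi_i\quad\text{for each }i,\qquad\beta\wedge\bigwedge_iN_i(\bar x_i)\to\bot.$$
These rules imply the original one. Conversely, a model of the original rule satisfies them when $N_i$ is interpreted as $\neg\psi_i$.

**Guarded negation.** Guarded sentences translate into guarded-negation sentences in polynomial time [3]. The latter are built from relational atoms by $\wedge$, $\vee$, $\exists$ and guarded negation $\alpha(\bar x)\wedge\neg\psi$. Here $\alpha$ is a relational atom, or $x=x$, that contains the free variables of $\psi$.

Introduce a symbol $N(\bar x)$ for each guarded negation. Let $\psi^*$ result from $\psi$ by replacing each outermost guarded negation by the corresponding $\alpha\wedge N(\bar x)$, and dropping trivial equalities. For an ontology $\varphi$, use the rule $x=x\to\varphi^*$. For each guarded negation in $\varphi$, add
$$\alpha\to N(\bar x)\vee\psi^*,\qquad\alpha\wedge N(\bar x)\wedge\psi^*\to\bot.$$
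By induction on subformulas, these rules say that $N$ agrees with $\neg\psi$ on the tuples satisfying $\alpha$. Put the starred formulas into disjunctive normal form, and split disjunctive bodies into separate rules. The result has exponential size and polynomial width.

**$\mathcal{SHI}$.** Using new concept names, normalize the concept inclusions to the forms
$$A_1\sqcap\dots\sqcap A_l\sqsubseteq A'_1\sqcup\dots\sqcup A'_{l'},\qquad A\sqsubseteq\exists r.A',\qquad\exists r.A\sqsubseteq A',$$
where roles may be inverted. Each is a rule with at most one frontier variable.

Let $E_r$ be the union of the subroles of $r$, where the role hierarchy is closed under reflexivity, transitivity and inversion. Let $L_r$ be the union of $E_r$ and the languages $E_t^+$ for all subroles $t$ of $r$ such that $t$ or its inverse is declared transitive. Substitute $L_r$ for $r$ in all bodies and in the query, and drop the role axioms.

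In a model of the ontology, $L_r$ defines $r$. Conversely, in a model of the new rules, reinterpreting every $r$ by $L_r$ gives a model of the ontology. The original query holds in that model exactly when the substituted query held before. So certain answers are preserved.

**Disjunctive Datalog on the left.** Such a program rejects an instance exactly when some interpretation of its intensional relations satisfies all rules and $\neg\mathrm{goal}(\bar c)$. This is an SNP sentence, even if bodies contain inequalities and negated input atoms.

**Lower bounds.** By [9], containment in a CQ is 2NEXPTIME-hard both for MDDLog programs and for UCQs mediated by $\mathcal{ALC}$. Together with the polynomial translations of these two languages given above, this yields all lower bounds in Theorem 1 and Corollary 2. ∎

## 7. Proof of Theorem 3

Membership in 2NEXPTIME is known from [9]. For hardness, we use the following statement, established by the proof of Theorem 3 in [9].

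> Deciding $\Pi\subseteq q$ is 2NEXPTIME-hard when $q$ is a connected Boolean CQ and $\Pi$ is a Boolean MDDLog program whose input relations are unary or binary and whose intensional relations, other than goal, are unary.

**Violation patterns.** As in [5], introduce concept names $A$ and $\bar A$ for each unary intensional relation $A$. For the $i$-th rule of $\Pi$, let $p_i$ be its body, together with $\bar A(x)$ for each head atom $A(x)$. Make the $p_i$ variable-disjoint.

A *labelling* of an instance gives every element at least one of $A$ and $\bar A$, for each $A$. Then $\Pi$ accepts $I$ if and only if every labelling of $I$ contains a match of some $p_i$.

Let $D_i$ be the instance whose elements are the variables of $p_i$ and whose facts are its $\tau$-atoms. If $D_i\models q$, the $i$-th rule never applies on an instance that falsifies $q$, so we may delete the rule. If no rule remains, containment holds trivially. We therefore assume that there is at least one rule and that no $D_i$ satisfies $q$.

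**The reduction.** Extend the input signature by a concept name $Z$, a role $t$, and a role $s_x$ for every variable $x$ of every $p_i$. Both queries use the following ontology:
$$\top\sqsubseteq A\sqcup\bar A,\qquad Z\sqsubseteq A\sqcap\bar A\qquad\text{for each }A,$$
$$\mathop{\sqcap}_{i}\ \mathop{\sqcup}_{x\in\mathrm{var}(p_i)}\exists s_x.Z\ \sqsubseteq\ \bot.\tag{$*$}$$
The queries are as follows, with all variables except $z$ quantified existentially:
$$q_1(z)=\bigwedge_i\Big(p_i\wedge\bigwedge_{x\in\mathrm{var}(p_i)}\big(s_x(u,x)\wedge t(z,x)\big)\Big),$$
$$q_2(z)=q\wedge\bigwedge_{y\in\mathrm{var}(q)}t(z,y).$$
Both are connected. The idea is that $Z$ marks dummy matches of the patterns, while $(*)$ forces at least one pattern to avoid them. We show that $\Pi\subseteq q$ if and only if the first mediated query is contained in the second.

**From a counterexample to $\Pi\subseteq q$.** Suppose that $\Pi$ accepts $I$ and $I\not\models q$. Build an instance $I'$ as follows.

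1. Take the disjoint union of $I$ and all the $D_i$, and put the elements of the $D_i$ into $Z$.
2. For each $i$ and each map $\mu:\mathrm{var}(p_i)\to I$, add an element $u_{i,\mu}$. For $x\in\mathrm{var}(p_i)$, give it an $s_x$-edge to $\mu(x)$. For $x\in\mathrm{var}(p_j)$ with $j\ne i$, give it an $s_x$-edge to the element $x$ of $D_j$.
3. Add an element $a$ with $t$-edges to all other elements.

The axiom $(*)$ holds in $I'$. So adding all labels $A,\bar A$ everywhere gives a model of the ontology. This model falsifies $q_2(a)$, because the connected query $q$ holds neither in $I$ nor in any $D_i$.

Every model of the ontology that contains $I'$ induces a labelling of $I$. It therefore contains a match $\mu$ of some $p_i$ within $I$. The element $u_{i,\mu}$ and the structures $D_j$ extend $\mu$ to a match of $q_1(a)$. So $a$ is a certain answer to $q_1$ but not to $q_2$.

**The converse.** Suppose that, on some instance $I'$, an element $a$ is a certain answer to $q_1$ but not to $q_2$. Then $I'$ is consistent with the ontology, so $(*)$ holds in $I'$ itself. Hence any labelling of $I'$ that gives all labels to the elements of $Z$ is a model. In particular, $a$ has a $t$-successor.

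Let $I$ be the $\tau$-substructure of $I'$ induced on the $t$-successors of $a$. Then $I\not\models q$, since otherwise $q_2(a)$ would be certain.

Suppose that $\Pi$ rejected $I$. Take a labelling of $I$ with no match of any $p_i$. Extend it arbitrarily to $I'$, and add all labels to the elements of $Z$. This is a model, so it contains a match of $q_1(a)$. By $(*)$, there is an $i$ such that no variable of $p_i$ is mapped into $Z$. These variables are all mapped into $I$, so they give a match of $p_i$ in the original labelling. This is a contradiction.

So $\Pi$ accepts $I$, and $\Pi\not\subseteq q$. ∎

Deleting $t$, $z$ and $a$ from the construction proves the same result for connected Boolean CQs.
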